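\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{algorithm}[lemma]{Algorithm}

\newcommand{\F}{\mathbb F}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\val}{val}

\title{Relaxed and Full Local Decodability of General Binary Codes:\\
Equivalence at Three Queries, Separation at Four}
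\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decoder of a relaxed locally decodable code (RLDC) may give up when it notices an error. The decoder of a locally decodable code (LDC) may not. How many queries does it take before this freedom yields new codes? Grigorescu, Kumar, Manohar and Mon placed the answer between $4$ and $15$ for binary \emph{linear} codes. For general binary codes, even the case of three queries was open.

We show that for general binary codes, with soundness error bounded below $1/2$, the answer is exactly four. Every $3$-query RLDC is a constant-query LDC, with no assumption of linearity or nonadaptivity, and the constant $1/2$ is optimal. On the other hand, there are $4$-query RLDCs of length $k^{O(\log\log k)}$, with perfect completeness and soundness error $0.47$, that are not LDCs for any constant number of queries. With five queries, the same codes have error below $1/3$.

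The threshold for relaxed locally correctable codes is also exactly four. The previous upper bound was $41$.
\end{abstract}

\tableofcontents

\section{Introduction}

A code $C\colon\Bits^k\to\Bits^n$ is locally decodable if any single message bit can be found by probing a few positions of a word that is close to a codeword~\cite{KT00}. It is a long-standing problem to determine how short such a code can be when the number of probes is constant. The shortest known codes, due to Ball, Podolskii and Prior~\cite{BPP26}, have length $\exp(\exp(O((\log\log k)^2)))$, improving on matching vector codes~\cite{Yek08,Efr12}. For three or more queries, the known lower bounds are only polynomial~\cite{KT00,KW04,AGKM23}.

Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan~\cite{BGHSV06} allowed the decoder to answer $\bot$ on corrupted words. With this relaxation, a large constant number of queries suffices for length $k^{1+\eps}$~\cite{BGHSV06,AS21}. With two queries the relaxation does not help: Block et al.~\cite{BBC23} turned binary $2$-query RLDCs into $2$-query LDCs, and so proved an exponential lower bound. They asked where the behavior changes.

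\begin{question}[\cite{BBC23}]\label{q:length}
What is the least $q$ for which there are binary $q$-query RLDCs of polynomial length?
\end{question}

Grigorescu, Kumar, Manohar and Mon~\cite{GKMM25} pointed out that ruling out $q=3$ would require a superpolynomial lower bound for LDCs. They proposed to ask instead when an RLDC \emph{is} an LDC. We use the strong form of their question, in which the LDC may make any constant number of queries.

\begin{question}[\cite{GKMM25}]\label{q:equiv}
Consider families of binary $q$-query RLDCs with constant decoding radius, perfect completeness, and soundness error bounded below $1/2$. What is the least $q$ for which such a family can fail to be a family of constant-query LDCs?
\end{question}

They proved that a linear $3$-query RLDC is a $3$-query LDC, and they built a linear $15$-query RLDC of length $k^{O(\log\log k)}$ that is not an LDC. Their equivalence rests on linear algebra, and they left nonlinear codes open. Cheng, Li and Mao~\cite{CLM26} treated nonlinear codes whose decoder is nonadaptive and has error below $2^{-q}$, which is $1/8$ for three queries. Over a large constant alphabet, Gur, Minzer, Weissenberg and Zheng~\cite{GMWZ25} constructed nonlinear $3$-query RLDCs of length $\tilde O(k^2)$, shorter than any $3$-query LDC. They suggested that a nonbinary alphabet is probably necessary for this.

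\paragraph{Local correction.}
Locally correctable codes (LCCs) and their relaxed version (RLCCs)~\cite{GRR20} ask for bits of the codeword instead of bits of the message. Question~\ref{q:equiv} makes sense for them too, and~\cite{GKMM25} placed the answer for linear codes between $4$ and $41$.

\subsection{Our results}

We follow the parametrization of~\cite{GKMM25}. Codes may be nonlinear, and decoders may be adaptive. Hamming distance is denoted by $\Delta$.

\begin{definition}
A code $C\colon\Bits^k\to\Bits^n$ is a \emph{$(q,\delta,c,s)$-RLDC} if there is a randomized algorithm $\Dec$, making at most $q$ queries and with output in $\{0,1,\bot\}$, such that for all $x\in\Bits^k$ and $i\in[k]$:
\begin{enumerate}
\item (completeness) $\Pr[\Dec^{C(x)}(i)=x_i]\ge c$;
\item (soundness) $\Pr[\Dec^{y}(i)=1-x_i]\le s$ whenever $\Delta(y,C(x))\le\delta n$.
\end{enumerate}
It is a \emph{$(q,\delta,c,s)$-LDC} if, in addition, $\Dec$ never outputs $\bot$. RLCCs and LCCs are defined in the same way, with $i\in[n]$ and with $C(x)_i$ in place of $x_i$.
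\end{definition}

\paragraph{Three queries.}
Our first theorem covers every binary code and every decoder. It also tolerates imperfect completeness.

\begin{mtheorem}\label{thm:three}
Let $\delta,\eta,\eps\in(0,1)$, and let $C$ be a binary $(3,\delta,c,s)$-RLDC with
\[
s\le\frac{8c^2-3}{10}-\eta .
\]
For $c=1$ this condition is $s\le\frac12-\eta$. Then $C$ is a $(Q,\eta\delta/56,1-\eps,\eps)$-LDC with $Q=2^{O(1/\eta^2)}\log(2/\eps)$. The same holds for RLCCs and LCCs.
\end{mtheorem}

The code itself is unchanged, and no message bits are discarded.

\paragraph{Four queries.}
With one more query, the equivalence fails.

\begin{mtheorem}\label{thm:four}
For every $\eps>0$ there are $\delta,\kappa>0$ such that, for infinitely many $k$, there is a code $C\colon\Bits^k\to\Bits^n$ with $n=k^{O(\log\log k)}$ that is simultaneously
\begin{enumerate}
\item a $(3,\delta,1,\frac12+\eps)$-RLDC,
\item a $(4,\delta,1,\frac{15}{32}+\eps)$-RLDC, and
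\item a $(5,\delta,1,\frac{13}{40}+\eps)$-RLDC,
\end{enumerate}
but is not a $(\kappa\log k,\,2/k,\,c,\,s)$-LDC for any $c$ and any $s<1/2$.
\end{mtheorem}

Item~1 shows that the constant $1/2$ in Theorem~\ref{thm:three} cannot be raised. Item~2 is the separation. Item~3 meets the customary error bound $1/3$ with $5$ queries, where~\cite{GKMM25} needs $15$ at the same length. The construction uses no PCP theorem.

\begin{mtheorem}\label{thm:rlcc}
For every $\eps>0$ there are $\delta,\kappa>0$ such that, for all large $k$, some binary code with $k$ message bits and length $2^{O(k^4)}$ is an RLCC with each of the three sets of parameters in Theorem~\ref{thm:four}, but is neither a $(\kappa k,1/k,c,s)$-LDC nor a $(\kappa k,1/k,c,s)$-LCC for any $c$ and any $s<1/2$.
\end{mtheorem}

\begin{corollary}
The answer to Question~\ref{q:equiv} is $4$, both for decoding and for correction.
\end{corollary}

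For Question~\ref{q:length}, Theorem~\ref{thm:three} says that the answer is at least $4$ unless constant-query LDCs of polynomial length exist. So for three queries, the obstacle identified in~\cite{GKMM25} is the only kind there is. If ``polynomial'' is replaced by $k^{O(\log\log k)}$, the answer is exactly $4$ unless constant-query LDCs of that length exist. Such LDCs would be far shorter than any known today.

\paragraph{What is not settled.}
We do not obtain polynomial length with four queries, so Question~\ref{q:length} itself remains open, and our RLCC is exponentially long. The LDC decoder in Theorem~\ref{thm:three} makes $Q$ queries rather than three, and it does not have perfect completeness. The decoders in Theorems~\ref{thm:four} and~\ref{thm:rlcc} are adaptive, and the codes are nonlinear, so these theorems do not determine the threshold for linear codes. At error $1/3$, our results leave the threshold at either $4$ or $5$.

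\section{Techniques}

Fix the bit to be decoded. As in~\cite{KT00,GKMM25}, call a position \emph{heavy} if the decoder favors it, and \emph{light} otherwise. An adversary can afford to rewrite all heavy positions, but can rarely affect a light query. Both halves of the paper come from comparing two ways of rewriting the heavy positions.

\subsection{Two attacks on a three-query decoder}

Suppose that the code is not an LDC. By the minimax theorem, there are two distributions on nearly valid words, one for each value of the bit, that no constant number of queries can tell apart. This kind of duality is familiar from bounded indistinguishability~\cite{BIVW16}. Here it replaces the linear algebra of~\cite{GKMM25}.

The \emph{copying attack}, taken from~\cite{GKMM25}, fills the heavy positions from an independent word that has the opposite bit. It succeeds if the light answers happen to match that word. The \emph{rounding attack} predicts each heavy bit from a few light bits, and then tosses an independent coin with the predicted bias. Independent rounding is a standard tool for constraint satisfaction~\cite{Tre98}. For the simplest tests, the two attacks succeed with the following probabilities.
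\[
\begin{array}{c|ccc|cc}
\text{(light, heavy) queries}&(0,3)&(1,2)&(2,1)&(1,3)&(2,2)\\\hline
\text{copying}&1&1/2&1/4&1/2&1/4\\
\text{rounding}&1/4&1/2&1&1/4&1/2
\end{array}
\]
No mixture of the first three columns holds both attacks below $1/2$.

A general adaptive decoder need not fit this table. For example, a heavy answer can point to a light bit that is unlikely to be $1$ in general, but likely to be $1$ given that answer. This hurts the copying attack. However, it also means that the light bits carry information about the heavy ones, which helps the rounding attack. Lemma~\ref{lem:tree} makes this trade-off precise for all decision trees of depth three. An energy increment argument then supplies one predictor per heavy position that serves almost all trees at once.

\subsection{A four-query decoder that resists every attack}

The last two columns suggest that a mixture of four-query tests could go below $1/2$. Two things stand in the way.

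First, the heavy queries must check an untrusted proof with soundness well below $1/2$. Three-query PCPs for NP cannot do this unless $\mathrm P=\mathrm{NP}$~\cite{Zwi98}. We therefore do not use a general PCP. As in~\cite{GKMM25}, we restrict a Reed--Muller codeword to a random line, which is short enough to be encoded by a Hadamard-like table. We then compare table entries only in pairs, using derivative tests in the style of~\cite{BLR93,ST00}. The error probability becomes a quadratic form in the table, and it suffices to bound it on Fourier characters.

Second, one light bit has to control two comparisons, and two light bits have to control one comparison. This is where we use nonlinearity and adaptivity. After reading a light bit, the decoder knows a polynomial $Z$ that vanishes at the true message. It can then also use $ZR$ for any $R$, or the OR of two such polynomials. Adaptivity serves a related purpose in~\cite{GLST98}.

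The table must therefore contain such products, as in the low-degree long code~\cite{BGHMRS15,DG15}, and it has characters that correspond to no message. We control all of them through the rank of one bilinear form. Ranks of such forms have been used for PCPs before, for instance in~\cite{KS14}. Each of our three four-query tests has error at least $5/8$ on some type of character, but a mixture of them has error at most $15/32$ on every type that matters.

\section{Preliminaries}

We identify $\Bits$ with $\F_2$. A \emph{target} is a function $g\colon\Bits^k\to\Bits$ of the message. The targets of a decoder are the message bits, and the targets of a corrector are the codeword bits.

For a constant $m\ge4$, let $\cP_e$ be the space of functions $\F_2^m\to\F_2$ of degree at most $e$. For $p,p'\in\cP_2$, put $p\vee p'=p+p'+pp'\in\cP_4$.

If $\cG$ is a finite vector space over $\F_2$, every $A\colon\cG\to\{\pm1\}$ has a Fourier expansion $A(f)=\sum_\chi\hat A(\chi)(-1)^{\chi(f)}$ over the linear functionals $\chi\colon\cG\to\F_2$. It satisfies $\sum_\chi\hat A(\chi)^2=1$ and
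\begin{equation}\label{eq:auto}
\E_{f\in\cG}[A(f)A(f+w)]=\sum_\chi\hat A(\chi)^2(-1)^{\chi(w)}\qquad(w\in\cG).
\end{equation}

\section{Three-Query RLDCs Are LDCs}

We prove Theorem~\ref{thm:three} one target at a time, which covers decoding and correction together. Fix a target $g$. We may assume that it is not constant. Set
\[
\gamma=\eta/4,\qquad \delta'=\gamma\delta/14,\qquad N=\lceil7/\gamma^2\rceil,\qquad Q_0=7^N .
\]
For $b\in\Bits$, let $\cY_b$ be the set of words within distance $\delta'n$ of some $C(x)$ with $g(x)=b$.

\subsection{A decoder, or two indistinguishable distributions}

\begin{lemma}\label{lem:minimax}
At least one of the following holds.
\begin{enumerate}
\item Some algorithm making $O(Q_0\gamma^{-2}\log(2/\eps))$ queries outputs $b$ with probability at least $1-\eps$, for each $b$ and on every word in $\cY_b$.
\item There are distributions $\mu_0$ on $\cY_0$ and $\mu_1$ on $\cY_1$ such that $|\E_{\mu_1}\phi-\E_{\mu_0}\phi|\le\gamma$ for every $\phi\colon\Bits^n\to[0,1]$ that depends on at most $Q_0$ positions.
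\end{enumerate}
\end{lemma}

\begin{proof}
Consider the zero-sum game in which one player picks a Boolean function $\phi$ of at most $Q_0$ positions, the other picks $(y^0,y^1)\in\cY_0\times\cY_1$, and the first player receives $\phi(y^1)-\phi(y^0)$.

If the value is at least $\gamma$, there is a random $\phi$ with $\min_{y\in\cY_1}\E\phi(y)-\max_{y\in\cY_0}\E\phi(y)\ge\gamma$. Estimate $\E\phi(y)$ from $O(\gamma^{-2}\log(2/\eps))$ samples and compare it with the midpoint of this gap. This gives the first alternative.

Otherwise, let $\mu_0,\mu_1$ be the marginals of an optimal strategy of the second player. The second alternative holds for Boolean $\phi$, since we may also apply the bound to $1-\phi$. It extends to $[0,1]$-valued $\phi$ by convexity.
\end{proof}

The first alternative is the conclusion of Theorem~\ref{thm:three} for $g$. We assume the second and derive a contradiction.

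\subsection{The two attacks}

View the relaxed decoder for $g$ as a random decision tree $T$ of depth at most $3$, in which no path queries a position twice. A leaf is \emph{accepting} if its label is $1$. Whenever both children of a node are accepting leaves, replace that node by an accepting leaf. After this normalization, $T$ has at most $7$ internal nodes and at most $4$ accepting leaves.

Call $j\in[n]$ \emph{heavy} if it appears somewhere in $T$ with probability more than $14/(\delta n)$, and \emph{light} otherwise. The set $H$ of heavy positions has size at most $\delta n/2$. For $h\in\Bits^H$, let $(y,h)$ be the word $y$ with its heavy positions replaced by $h$. Since $\delta'\le\delta/2$, soundness gives
\begin{equation}\label{eq:sound}
\Pr_T[T(y,h)=1]\le s\qquad\text{for all }y\in\cY_0,\ h\in\Bits^H .
\end{equation}

For each $y\in\cY_1$, choose a codeword with $g=1$ within distance $\delta'n$ of $y$, and let $h(y)$ be its heavy part. The probability that $T$ contains a light position where $y$ differs from this codeword is at most $\delta'n\cdot14/(\delta n)=\gamma$.

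The \emph{honest run} of $T$ is its run on $(y,h(y))$ for $y\sim\mu_1$. For an accepting leaf $\lambda$ of $T$, define:
\begin{itemize}
\item $W_\lambda$, the probability that the honest run reaches $\lambda$;
\item $E_\lambda$, the set of words that agree with all light answers on the path to $\lambda$, and $m_\lambda=\mu_1(E_\lambda)$.
\end{itemize}
Sums over $\lambda$ always range over accepting leaves. Put $c_T=\sum_\lambda W_\lambda$. Completeness gives
\begin{equation}\label{eq:complete}
\E_T[c_T]\ge c-\gamma .
\end{equation}

\paragraph{Copying.}
Draw $y\sim\mu_0$ and $y'\sim\mu_1$ independently, and run $T$ on $(y,h(y'))$. The run reaches $\lambda$ if $y\in E_\lambda$ and the run on $(y',h(y'))$ reaches $\lambda$. This has probability $\mu_0(E_\lambda)W_\lambda\ge(m_\lambda-\gamma)W_\lambda$. So by~\eqref{eq:sound},
\begin{equation}\label{eq:copy}
\E_T[a(T)]\le s+\gamma,\qquad\text{where }a(T)=\sum_\lambda W_\lambda m_\lambda .
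\end{equation}

\paragraph{Rounding.}
For $j\in H$ and a set $S$ of light positions, let
\[
p_{j,S}(y)=\E_{y'\sim\mu_1}\big[\,h(y')_j\;\big|\;y'_S=y_S\,\big],
\]
taken to be $0$ if the condition has probability zero. Let $e_j(M)=\max_{|S|\le M}\E_{\mu_1}[p_{j,S}^2]$. The quantity $\E_T\sum_{j\in H\cap T}e_j(M)$ is nondecreasing in $M$ and lies in $[0,7]$. Hence there is $M\in\{1,7,\dots,7^{N-1}\}$ with
\begin{equation}\label{eq:energy}
\E_T\sum_{j\in H\cap T}\big(e_j(7M)-e_j(M)\big)\le\gamma^2 .
\end{equation}
Let $S_j$ attain $e_j(M)$, and write $p_j=p_{j,S_j}$. Let $S_T$ consist of the light positions of $T$ together with the sets $S_j$ for $j\in H\cap T$. Then $|S_T|\le7M\le Q_0$.

For $j\in H\cap T$ we have $S_j\subseteq S_T$, and so
\[
\E_{\mu_1}\big[(p_{j,S_T}-p_j)^2\big]=\E_{\mu_1}[p_{j,S_T}^2]-\E_{\mu_1}[p_j^2]\le e_j(7M)-e_j(M).
\]
By~\eqref{eq:energy} and Cauchy--Schwarz,
\begin{equation}\label{eq:close}
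\E_T\sum_{j\in H\cap T}\E_{\mu_1}|p_{j,S_T}-p_j|\le\sqrt7\,\gamma\le3\gamma .
\end{equation}

The attack draws $y\sim\mu_0$ and sets each $h_j$ to $1$ independently with probability $p_j(y)$. It does not depend on $T$, so it succeeds with probability at most $s$.

For fixed $T$, the success probability given $y$ depends only on $y_{S_T}$. Drawing $y$ from $\mu_1$ instead therefore changes it by at most $\gamma$. Replacing each $p_j$ by $p_{j,S_T}$ then changes it by at most $3\gamma$ on average over $T$, by~\eqref{eq:close} and coupling.

Call the resulting experiment the \emph{rounded run}: $y\sim\mu_1$, and each $h_j$ is $1$ independently with probability $p_{j,S_T}(y)$. If $r(T)$ is its acceptance probability, we have shown that
\begin{equation}\label{eq:round}
\E_T[r(T)]\le s+4\gamma .
\end{equation}

\subsection{No tree of depth three escapes both attacks}

\begin{lemma}\label{lem:tree}
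Every tree $T$ as above satisfies $a(T)+\frac23r(T)\ge\frac43c_T^2-\frac12$.
\end{lemma}

\begin{proof}
Let $\omega=y_{S_T}$ for $y\sim\mu_1$. Let $w_\lambda=w_\lambda(\omega)$ be the probability that the honest run reaches $\lambda$, given $\omega$. Then $\E w_\lambda=W_\lambda$. The event $E_\lambda$ is determined by $\omega$, and $w_\lambda=0$ outside it. Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
m_\lambda\,\E[w_\lambda^2]\ge W_\lambda^2
\qquad\text{and}\qquad
m_\lambda W_\lambda\ge\big(\E\sqrt{w_\lambda}\big)^2 .
\end{equation}

Given $\omega$, each heavy bit has the same distribution in the rounded run as in the honest run. Thus the rounded run gives a specified answer at a heavy node with probability at least that of the honest run passing through the corresponding edge. In the rounded run, the heavy answers along a path are independent. In particular, if the path to $\lambda$ has at most two heavy nodes, then the rounded run reaches $\lambda$ with probability at least $w_\lambda^2$.

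\medskip\noindent\emph{Case 1: some accepting path has no light node.}
Each such leaf has $m_\lambda=1$, so it contributes $W_\lambda$ to $a(T)$. There are at most three other accepting leaves, and each has at most two heavy nodes on its path. By~\eqref{eq:cs} and the AM--GM inequality, each of them contributes at least
\[
W_\lambda m_\lambda+\tfrac23\E[w_\lambda^2]\ \ge\ 2\sqrt{2/3}\;W_\lambda^{3/2}\ \ge\ W_\lambda-\tfrac1{18}
\]
to $a(T)+\frac23r(T)$. The last step bounds a convex function by its tangent at $W_\lambda=1/6$. The total is therefore at least $c_T-\frac16$. This suffices, because
\[
\big(c_T-\tfrac16\big)-\big(\tfrac43c_T^2-\tfrac12\big)=\tfrac13(1-c_T)(1+4c_T)\ge0 .
\]

\medskip\noindent\emph{Case 2: every accepting path has a light node.}
We use~\eqref{eq:cs}, the inequality $z^2\ge z/\sqrt2-1/8$, and the fact that there are at most four accepting leaves. They give
\begin{equation}\label{eq:lin}
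a(T)\ge\E\sum_\lambda\sqrt{w_\lambda/2}-\tfrac12 .
\end{equation}

Fix $\omega$ and substitute the light answers into $T$. What remains is a tree on heavy positions whose accepting leaves have depth at most $2$. Suppose that its root is an internal node, and let $\alpha_0,\alpha_1$ be the sums of $w_\lambda$ over the two branches. The rounded run reaches a leaf $\lambda$ in branch $b$ with probability at least $\alpha_bw_\lambda$. So it accepts with probability at least $\alpha_0^2+\alpha_1^2$. If the root is a leaf, the same bound holds with $\alpha_0=\sum_\lambda w_\lambda$ and $\alpha_1=0$.

In both situations $\sum_\lambda\sqrt{w_\lambda}\ge\sqrt{\alpha_0}+\sqrt{\alpha_1}$, and $\E[\alpha_0+\alpha_1]=c_T$. By~\eqref{eq:lin} and Jensen's inequality, it is now enough to prove that
\begin{equation}\label{eq:two}
\sqrt{\alpha_0/2}+\sqrt{\alpha_1/2}+\tfrac23(\alpha_0^2+\alpha_1^2)\ge\tfrac43(\alpha_0+\alpha_1)^2
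\end{equation}
whenever $\alpha_0,\alpha_1\ge0$ and $\alpha_0+\alpha_1\le1$.

Scaling both variables by $\zeta\in[0,1]$ multiplies the right side by $\zeta^2$ and the left side by at least $\zeta^2$. So we may assume that $\alpha_0+\alpha_1=1$. Put $z=(\alpha_0-\alpha_1)^2\in[0,1]$. Then $\frac23(\alpha_0^2+\alpha_1^2)=\frac13+\frac z3$, while
\[
\Big(\sqrt{\alpha_0/2}+\sqrt{\alpha_1/2}\Big)^2=\frac{1+\sqrt{1-z}}2\ge1-\frac z2\ge\Big(1-\frac z3\Big)^2 .
\]
Taking square roots and adding the two estimates gives~\eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The hypothesis forces $c>1/2>\gamma$. Average Lemma~\ref{lem:tree} over $T$, and apply Jensen's inequality together with~\eqref{eq:complete}, \eqref{eq:copy} and~\eqref{eq:round}. We get
\[
(s+\gamma)+\tfrac23(s+4\gamma)\ge\tfrac43(c-\gamma)^2-\tfrac12\ge\tfrac43c^2-\tfrac83\gamma-\tfrac12 .
\]
Thus $s\ge\frac{8c^2-3}{10}-\frac{19}5\gamma$. Since $\frac{19}5\gamma<\eta$, this contradicts the hypothesis. So the first alternative of Lemma~\ref{lem:minimax} holds for every target, with radius $\delta'=\eta\delta/56$.
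\end{proof}

\section{Decoding with an Untrusted Table}

This section contains the decoders that Theorems~\ref{thm:four} and~\ref{thm:rlcc} share. Throughout, $0<\eps<1$.

\subsection{Frames and decoders}

A \emph{symbol} is a linear map $\pi\colon\F_2^k\to\F_2^m$. Its \emph{light bits} on the message $x$ are the values $p(\pi(x))$ for $p\in\cP_4$. If $\cG$ is a linear space of functions $\F_2^k\to\F_2$, its \emph{table} on $x$ is the list $(f(x))_{f\in\cG}$. For a linear functional $\psi$ on $\cG$, we write $\psi_\pi(p)=\psi(p\circ\pi)$.

\begin{definition}\label{def:frame}
An \emph{$\eps$-frame} for a target $g$ is a pair $(\cG,\cD)$, where $\cG$ is a space as above and $\cD$ is a distribution on symbols, such that:
\begin{enumerate}
\item $\cG$ contains $g$, and it contains $p\circ\pi$ for all $p\in\cP_4$ and all $\pi$ in the support of $\cD$;
\item for every linear $\psi\colon\cG\to\F_2$ with $\psi(1)=0$ and $\psi(g)=1$, the probability over $\pi\sim\cD$ that $\psi_\pi$ vanishes on all of $\cP_4$ is at most $\eps$.
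\end{enumerate}
\end{definition}

\begin{algorithm}\label{alg}
The algorithm is given a frame for $g$, access to the light bits of $x$, and access to a purported table $h\colon\cG\to\F_2$.
\begin{enumerate}
\item Draw $\pi\sim\cD$ and a uniform $f\in\cG$.
\item Form $u\in\cP_4$, and possibly $v\in\cP_4$, according to one of the rows below. Each of $Z,Z_1,Z_2$ costs one light query: draw a uniform $Y\in\cP_2$, read the bit $Y(\pi(x))$, and add it to $Y$. In row $\mathsf E$ only, $Y$ is drawn from $\cP_4$ instead. The polynomials $R,R',R_i,R_i'$ are independent and uniform in $\cP_2$.
\[
\begin{array}{c|l|l|c}
\text{row}&u&v&\text{light}+\text{table queries}\\\hline
\mathsf E&Z&\text{none}&1+2\\
\mathsf X&Z_1\vee Z_2&\text{none}&2+2\\
\mathsf A&ZR&Z&1+3\\
\mathsf B&ZR&ZR'&1+3\\
\mathsf A_2&Z_1R_1+Z_2R_2&Z_1\vee Z_2&2+3\\
\mathsf B_2&Z_1R_1+Z_2R_2&Z_1R_1'+Z_2R_2'&2+3
\end{array}
\]
\item For $w\in\cG$, let $D(w)=h(f)+h(f+w+\beta)+\beta$, where $\beta\in\F_2$ is a fresh uniform bit at each use. If the row has a $v$ and $D(v\circ\pi)=1$, output $\bot$. Otherwise output $D(g+u\circ\pi)$.
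\end{enumerate}
The decoder $\Dec_3$ uses row $\mathsf E$. The decoder $\Dec_4$ uses rows $\mathsf X,\mathsf A,\mathsf B$ with probabilities $\frac14,\frac12,\frac14$. The decoder $\Dec_5$ uses rows $\mathsf A_2,\mathsf B_2$ with probabilities $\frac35,\frac25$.
\end{algorithm}

Thus $\Dec_q$ makes $q$ queries. If the light answers are correct, then $u$ and $v$ vanish at $\pi(x)$. If the table is correct too, then $D(w)=w(x)$, and the output is $g(x)$.

Set $s_3=\frac12$, $s_4=\frac{15}{32}$ and $s_5=\frac{13}{40}$.

\begin{proposition}\label{prop:sound}
Suppose that the frame is an $\eps$-frame and that the light answers are correct. Then for every $h$ and every $q\in\{3,4,5\}$, the decoder $\Dec_q$ outputs $1-g(x)$ with probability at most $s_q+\eps$.
\end{proposition}

\subsection{The rank of a local defect}

Fix a point $a\in\F_2^m$, which will be $\pi(x)$, and a linear functional $\varphi$ on $\cP_4$ with $\varphi(1)=0$. Let $I=\{Z\in\cP_2:Z(a)=0\}$. Define a symmetric bilinear form and a linear form on $I$ by
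\[
B(Z,Z')=\varphi(ZZ'),\qquad \ell(Z)=\varphi(Z)=B(Z,Z).
\]
Let $\rho$ be the rank of $B$, and put $t=2^{-\rho}$. For a random polynomial $w$, write $\bias(w)=\E(-1)^{\varphi(w)}$. We write $[\,\cdot\,]$ for the indicator of a statement.

\begin{lemma}\label{lem:rank}
Let $Z,Z_1,Z_2$ be uniform in $I$ and let $R,R_1,R_2$ be uniform in $\cP_2$, all independent.
\begin{enumerate}
\item We have $\rho=0$ if and only if $\varphi=0$. If $\varphi\ne0$ and $\ell=0$, then $\rho\ge6$.
\item $\bias(Z)=[\ell=0]$, $\ \bias(ZR)=t$, and $\bias(Z_1R_1+Z_2R_2)=t^2$.
\item The number $\theta=\bias(Z_1\vee Z_2)$ satisfies $|\theta|\le t$. It equals $1$ if $\rho=0$, and $-\frac12$ if $\rho=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift the coordinates so that $a=0$, and write $X^U$ for the monomial on $U\subseteq[m]$.

(1) Every monomial of degree between $1$ and $4$ is a product of two elements of $I$. For degree $1$ this uses $X_i^2=X_i$. Since $\varphi(1)=0$, the first claim follows.

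Now let $\varphi\ne0$ and $\ell=0$, and take an inclusion-minimal $V$ with $\varphi(X^V)=1$. Then $|V|$ is $3$ or $4$. In both cases there are exactly six sets $U\subseteq V$ with $|U|\le2$ and $|V\setminus U|\le2$. For two such sets $U,U'$, minimality gives
\[
B\big(X^U,X^{V\setminus U'}\big)=\varphi\big(X^{U\cup(V\setminus U')}\big)=[U'\subseteq U].
\]
Ordered by size, this $6\times6$ matrix is triangular with ones on the diagonal. So $\rho\ge6$.

(2) The first identity is immediate. For fixed $Z$, the linear form $R\mapsto\varphi(ZR)$ equals $B(Z,\cdot)$ on $I$, and it equals $B(Z,Z)$ at $R=1$. So it is zero exactly when $B(Z,\cdot)=0$, which has probability $t$. This proves the second identity, and the third follows by independence.

(3) We have $\varphi(Z_1\vee Z_2)=\ell(Z_1)+\ell(Z_2)+B(Z_1,Z_2)$. The average of its sign over $Z_2$ is zero unless $B(Z_1,\cdot)=\ell$. That event has probability $0$ or $t$, so $|\theta|\le t$. The case $\rho=0$ is clear. A symmetric form of rank one over $\F_2$ is $B(Z,Z')=\ell(Z)\ell(Z')$ with $\ell\ne0$. In that case $\varphi(Z_1\vee Z_2)$ is the OR of two independent uniform bits, and $\theta=-\frac12$.
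\end{proof}

\subsection{Proof of Proposition~\ref{prop:sound}}

\paragraph{Reduction to characters.}
Let $A=(-1)^h$, and call a linear functional $\chi$ on $\cG$ \emph{odd} if $\chi(1)=1$. Apply~\eqref{eq:auto} and average over the bits $\beta$, which removes all functionals that are not odd. For fixed $w,w'\in\cG$ we obtain
\[
\E(-1)^{D(w)}=\sum_{\chi\text{ odd}}\hat A(\chi)^2(-1)^{\chi(w)},\qquad
\E(-1)^{D(w)+D(w')}=\sum_{\chi\text{ odd}}\hat A(\chi)^2(-1)^{\chi(w+w')}.
\]
For odd $\chi$, define the \emph{defect} $\psi(f)=\chi(f)+f(x)$. Then $\psi(1)=0$, and $\psi$ agrees with $\chi$ on $u\circ\pi$ and $v\circ\pi$. Put $\sigma=1$ if $\psi(g)=1$, and $\sigma=-1$ otherwise.

In a row without $v$, the indicator of a wrong output is $\frac12\big(1-(-1)^{g(x)+D(g+u\circ\pi)}\big)$. In a row with $v$, this is multiplied by $\frac12\big(1+(-1)^{D(v\circ\pi)}\big)$. Expanding, the probability of a wrong output is
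\begin{equation}\label{eq:mix}
\sum_{\chi\text{ odd}}\hat A(\chi)^2\,\E_\pi[\val(\chi,\pi)]+\Big(1-\sum_{\chi\text{ odd}}\hat A(\chi)^2\Big)\val_0 ,
\end{equation}
where the two quantities are as follows, with biases taken for $\varphi=\psi_\pi$:
\begin{align*}
\text{without $v$:}&&\val&=\tfrac12\big(1+\sigma\bias(u)\big),&\val_0&=\tfrac12;\\
\text{with $v$:}&&\val&=\tfrac14\big(1+\bias(v)+\sigma\bias(u)+\sigma\bias(u+v)\big),&\val_0&=\tfrac14.
\end{align*}
For a mixture of rows, both quantities are averaged. So $\val_0$ equals $\frac12,\frac5{16},\frac14$ for $q=3,4,5$, and it is at most $s_q$. It remains to show that $\E_\pi[\val(\chi,\pi)]\le s_q+\eps$ for each odd $\chi$.

\paragraph{The value of each row.}
Because the light answers are correct, outside row $\mathsf E$ the polynomials $Z,Z_1,Z_2$ are uniform in $I$, where $a=\pi(x)$. In row $\mathsf E$, the polynomial $Z$ is uniform among the elements of $\cP_4$ that vanish at $a$.

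In each row that has a $v$, the sum $u+v$ has the same distribution as $u$. For rows $\mathsf A,\mathsf B,\mathsf B_2$ this is clear. For row $\mathsf A_2$ it follows from
\[
u+v=Z_1(R_1+1)+Z_2(R_2+1+Z_1).
\]
Lemma~\ref{lem:rank} therefore gives these values:
\begin{align*}
\mathsf E&:\ \tfrac12(1+\sigma[\rho=0]),&\mathsf X&:\ \tfrac12(1+\sigma\theta),\\
\mathsf A&:\ \tfrac14(1+[\ell=0]+2\sigma t),&\mathsf B&:\ \tfrac14(1+t+2\sigma t),\\
\mathsf A_2&:\ \tfrac14(1+\theta+2\sigma t^2),&\mathsf B_2&:\ \tfrac14(1+t^2+2\sigma t^2).
\end{align*}

If $\rho=0$ and $\sigma=-1$, all six values are $0$. If $\sigma=1$, then $\rho=0$ has probability at most $\eps$ over $\pi$, by Definition~\ref{def:frame}, and the value is at most $1$. So it suffices to show that $\val\le s_q$ whenever $\rho\ge1$.

\paragraph{The three mixtures.}
For $\Dec_3$ the value is exactly $\frac12$. For $\Dec_4$ it is
\[
\frac5{16}+\frac{[\ell=0]}8+\frac t{16}+\frac{\sigma(\theta+3t)}8 .
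\]
By Lemma~\ref{lem:rank}, there are three cases.
\begin{itemize}
\item If $\rho=1$, then $\ell\ne0$ and $\theta+3t=1$. The value is at most $\frac5{16}+\frac1{32}+\frac18=\frac{15}{32}$.
\item If $\rho\ge2$ and $\ell\ne0$, the value is at most $\frac5{16}+\frac{9t}{16}\le\frac{29}{64}$.
\item If $\ell=0$, then $\rho\ge6$, and the value is at most $\frac7{16}+\frac9{1024}<\frac{15}{32}$.
\end{itemize}
For $\Dec_5$ the value is at most $\frac14\big(1+\frac35\theta+\frac{12}5t^2\big)$. If $\rho=1$, this is $\frac14\big(1-\frac3{10}+\frac35\big)=\frac{13}{40}$. If $\rho\ge2$, it is at most $\frac14\big(1+\frac3{20}+\frac3{20}\big)=\frac{13}{40}$. This proves the proposition. \qed

\subsection{From frames to codes}

Given a list $\Pi$ of symbols and a collection of frames, we form a code with two parts. The \emph{heavy part} consists of the tables of all the frames. The \emph{light part} consists of the light bits of all symbols in $\Pi$, repeated just often enough that the heavy part occupies at most a $1/k$ fraction of the code. We assume $k\ge2$.

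\begin{lemma}\label{lem:assemble}
Let $g$ be a target. Suppose that there is a random $\eps$-frame $(\cG,\cD)$ for $g$ in the collection such that, averaged over the frame, $\pi\sim\cD$ is uniform on $\Pi$. Then for $q\in\{3,4,5\}$, the target $g$ has a $q$-query relaxed decoder with perfect completeness, radius $\delta=\eps/(4|\cP_4|)$, and soundness error at most $s_q+2\eps$.
\end{lemma}

\begin{proof}
Draw the frame and run $\Dec_q$ on its table, reading each light bit from a random copy. Completeness was noted after Algorithm~\ref{alg}.

The light part has length at least $n/2$, so a light query hits any given position with probability at most $2|\cP_4|/n$. There are at most two light queries, and their positions do not depend on any answers. So they all avoid the corrupted positions except with probability $4|\cP_4|\delta=\eps$. Outside this event, the run coincides with a run that has correct light answers. Proposition~\ref{prop:sound} applies to the latter, whatever the table contains.
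\end{proof}

\section{Constructions of RLDCs and RLCCs That Are Not LDCs}

We prove Theorems~\ref{thm:four} and~\ref{thm:rlcc} with $2\eps$ in place of $\eps$. Constants in asymptotic notation may depend on $\eps$.

\subsection{The RLDC}

\paragraph{Messages.}
Let $d$ be large, and let $\F=\F_{2^b}$ be the smallest binary field with $|\F|\ge2d/\eps+1$. A message is a polynomial $P$ over $\F$ in $d$ variables, of total degree at most $d$. Since $d<|\F|$, there are $\binom{2d}d$ points of $\F^d$ at which the values of $P$ are free and determine $P$. The message bits are the coordinates of these values in a fixed basis of $\F$ over $\F_2$. Thus $k=b\binom{2d}d$ and $\log k=\Theta(d)$.

\paragraph{Symbols.}
Put $m=\lceil5/\eps\rceil$. Choose $\F_2$-linear maps $L_1,\dots,L_b\colon\F\to\F_2^m$ such that each nonzero element of $\F$ lies in at most $\eps b/2$ of their kernels. Such maps exist, because random maps fail with probability at most $2^b\cdot2^b\cdot2^{-m\eps b/2}<1$. The list $\Pi$ consists of the symbols
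\[
\pi_{w,j}(P)=L_j(P(w))\qquad(w\in\F^d,\ j\in[b]).
\]

\paragraph{Frames.}
Let $g$ be a message bit, so that $g$ is a coordinate of $P(z)$ for some point $z$. For each direction $e\in\F^d$, let $\cD$ be the distribution of $\pi_{z+\tau e,j}$ for uniform $(\tau,j)\in\F^*\times[b]$. Let $\cG$ be the span of all functions $p\circ\pi$ with $p\in\cP_4$ and $\pi$ in the support of $\cD$.

\begin{lemma}
The pair $(\cG,\cD)$ is an $\eps$-frame for $g$.
\end{lemma}

\begin{proof}
Let $J\subseteq\F^*\times[b]$ have density more than $\eps$. We claim that $g$ is a sum of coordinates of the symbols indexed by $J$. All these functions are $\F_2$-linear, so it is enough to show that $g(P)=0$ whenever all these symbols vanish on $P$.

More than $\eps(|\F|-1)/2\ge d$ values of $\tau$ occur in $J$ with more than $\eps b/2$ indices $j$. For each such $\tau$, the choice of the maps $L_j$ gives $P(z+\tau e)=0$. The univariate polynomial $P(z+\tau e)$ has degree at most $d$, so it is zero. Hence $P(z)=0$, which proves the claim.

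Taking $J$ to be everything shows that $g\in\cG$. If $\psi(g)=1$, the claim shows that the set of indices whose symbol $\pi$ has $\psi_\pi=0$ has density at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Form the code from $\Pi$ and all of these frames. For uniform $e$ and any fixed $\tau\ne0$, the point $z+\tau e$ is uniform. So Lemma~\ref{lem:assemble} gives the three relaxed decoders.

\emph{Length.} There are $k|\F|^d$ frames, and each has $\dim\cG\le|\F|\,b\,2^m=O(d\log d)$. Hence $n=2^{O(d\log d)}=k^{O(\log\log k)}$.

\emph{The code is not an LDC.} Fix a message bit $g$, with its point $z$. Overwrite with zeros the heavy part and all light bits of the symbols $\pi_{z,j}$. For large $d$ this changes at most a $1/k+|\F|^{-d}\le2/k$ fraction of the positions. Each bit of the resulting word is a function of $P(w)$ for a single point $w\ne z$.

Given any $d$ points other than $z$, some product of $d$ affine functions vanishes at all of them and not at $z$. So for a uniformly random message $P$, the values at these points are jointly independent of $P(z)$. In a decision tree of depth at most $d$, the event of reaching any given leaf is therefore independent of $g$. Every $d$-query decoder that never outputs $\bot$ thus errs with probability $1/2$ on average over messages, and with probability at least $1/2$ on some message. Finally, $d=\Omega(\log k)$.
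\end{proof}

\subsection{The RLCC}

For large $k$, there are linear functionals $\xi_1,\dots,\xi_{8k}$ on $\F_2^k$ such that:
\begin{enumerate}
\item[(i)] for each $x\ne0$, at least a quarter of them are nonzero at $x$;
\item[(ii)] the functional $x\mapsto x_1$ is not a sum of at most $k/10$ of them.
\end{enumerate}
Indeed, uniformly random functionals violate (i) with probability at most $2^ke^{-k}$, by Hoeffding's inequality. They violate (ii) with probability at most $2^{-k}\sum_{i\le k/10}\binom{8k}i\le2^{-k}\,2^{0.8k}$.

Let $m$ be a multiple of $4$ with $(255/256)^{m/4}\le\eps$. Let $\Pi$ list the symbols $(\xi_{i_1},\dots,\xi_{i_m})$ for all tuples in $[8k]^m$, and let $\cD$ be uniform on $\Pi$. Let $\cG$ be the space of all functions $\F_2^k\to\F_2$ of degree at most $4$.

\begin{lemma}\label{lem:global}
The pair $(\cG,\cD)$ is an $\eps$-frame for every $g\in\cG$.
\end{lemma}

\begin{proof}
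The first condition of Definition~\ref{def:frame} is clear. Suppose that $\psi(1)=0$ and $\psi(g)=1$. Then $\psi$ is nonzero on a monomial of some degree $r$ with $1\le r\le4$. So $(\xi^{(1)},\dots,\xi^{(r)})\mapsto\psi(\xi^{(1)}\cdots\xi^{(r)})$ is a nonzero multilinear form on the space of linear functionals.

A nonzero linear form on this space is evaluation at a nonzero vector. We may therefore apply (i) to one argument at a time. This shows that the multilinear form is nonzero with probability at least $4^{-r}\ge1/256$ on $r$ independent random members of our list.

A random symbol contains $m/4$ disjoint groups of $r$ independent members, and the product over each group has the form $p\circ\pi$ with $p\in\cP_4$. Hence $\Pr[\psi_\pi=0]\le(255/256)^{m/4}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rlcc}]
Form the code from $\Pi$ and the single table of $\cG$. Its length is $2^{O(k^4)}$. Every codeword bit, light or heavy, is a function in $\cG$ of the message. So Lemmas~\ref{lem:assemble} and~\ref{lem:global} give the three relaxed correctors.

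Now overwrite the heavy part with zeros, which changes at most a $1/k$ fraction of the positions. Any $k/(10m)$ bits of the resulting word are determined by at most $k/10$ of the functionals $\xi_i$. By (ii), for a uniformly random message these bits are jointly independent of $x_1$. As before, no algorithm making this many queries recovers $x_1$ with error below $1/2$ on all messages. The bit $x_1$ is both a message bit and an entry of the table, so the code is neither an LDC nor an LCC with the stated parameters.
\end{proof}

\end{document}
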